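\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{tikz}

\title{Bounding the Treewidth of Outer $k$-Planar Graphs via Longest Chords}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{treewidth, outer $k$-planar graphs, triangulations}

\DeclareMathOperator{\tw}{tw}
\newcommand{\T}{\ensuremath{\mathcal{T}}}

\begin{document}

\maketitle

\begin{abstract}
  A graph is \emph{outer $k$-planar} if it can be drawn with its vertices
  on a circle and its edges as straight-line segments, each having at most
  $k$ crossings.  Firman, Gutowski, Kryven, Okada, and Wolff [GD 2024]
  proved that such graphs have treewidth at most $1.5k+2$.

  We give a short and self-contained proof of their theorem.  By repeatedly
  taking a longest chord with few crossings, we triangulate the polygon
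  spanned by the vertices so that at most $1.5k$ edges enter any triangle.
  The corners of a triangle, together with one endpoint of each of these
  edges, then form a bag of the desired tree decomposition.

  A short additional argument improves the bound to $1.5k+1$ for every even
  $k \ge 2$.  This includes the known tight bound of~$4$ for $k=2$.
\end{abstract}

\section{Introduction}

\emph{Treewidth} describes how well a graph can be assembled from small
pieces along a tree.  In a \emph{tree decomposition} of a graph~$G$, each
node of a tree carries a set of vertices of~$G$, its \emph{bag}.  The two
endpoints of each edge must share a bag, and the nodes whose bags contain a
given vertex must form a non-empty subtree.  The treewidth $\tw(G)$ is the
least~$t$ for which this is possible with bags of size at most $t+1$.

We are interested in \emph{outer $k$-planar} graphs.  These have a
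straight-line drawing with all vertices on a circle in which no edge crosses
more than $k$ others.  Wood and Telle~\cite{wt07} bounded their treewidth by
$3k+11$.  Firman, Gutowski, Kryven, Okada, and Wolff~\cite{fgkow24} lowered
the bound to $1.5k+2$, and to~$4$ for $k=2$.  Pyzik~\cite{pyzik25} showed
that the factor $1.5$ is optimal: for every odd~$k$, some outer $k$-planar
graph has treewidth at least $1.5k+0.5$.

The proof of Firman et al.\ has two parts.  The first triangulates the
polygon spanned by the vertices so that each diagonal is crossed at most $k$
times.  It rearranges the drawing and then traces curves along edges, with
cases that depend on the first crossing of a certain middle edge.  The second
part turns the triangulation into a tree decomposition.  It roots the dual
tree, inserts two kinds of copies of bags, and lifts endpoints of edges
according to three rules.  Odd values of~$k$ need a further lemma.

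\subparagraph*{Our contribution.}

We keep the plan of Firman et al., that is, we split the polygon recursively,
guided by a median of the edges that cross the current diagonal.  Two changes
remove most of the work.
\begin{itemize}
\item We find each triangle by one extremal choice: among \emph{all} chords
  with at most $k$ crossings that pass over the median, whether they are
  edges or not, we take a longest one.  A counting identity shows that this
  chord is a side of a suitable triangle; see \cref{sec:triangulations}.  No
  redrawing, curves, or orders of crossings are involved.
\item The same count shows that at most $1.5k$ edges enter this triangle.
  Therefore the obvious tree decomposition, with one bag per triangle,
  already has width at most $1.5k+2$, and nothing has to be lifted; see
  \cref{thm:main} in \cref{sec:treewidth}.
\end{itemize}
This proves the theorem for all $k \ge 0$ at once, without appeal to earlier
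results.  In \cref{sec:even}, which is not needed for \cref{thm:main}, we
save one more unit for every even $k \ge 2$.  To our knowledge, this is new
for $k \ge 4$.

\subparagraph*{Related results.}

Pyzik~\cite{pyzik25} gave a different upper-bound argument, which uses a
planarization of the drawing and a breadth-first search tree of its dual.  It
applies to the larger class of outer min-$k$-planar graphs, but gives the
weaker bound $3\lfloor k/2 \rfloor+4$.  Triangulations with at most $k$
crossings per diagonal have also been used for recognizing outer $k$-planar
graphs~\cite{kow25} and for parameterized algorithms on them~\cite{rb26}; our
\cref{lem:split} reproves that they exist.  The decomposition with one bag
per triangle is described by Ren and Bodlaender~\cite{rb26}, with the width
bound $3k+2$.  The identity in \cref{lem:count}(a) is an equality case of a
standard uncrossing inequality for cuts on a circle, of the kind named after
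Kalmanson~\cite{kalmanson75}.

\section{Preliminaries}
\label{sec:preliminaries}

Fix an outer $k$-planar drawing of a graph~$G$ with $n \ge 3$ vertices
(smaller graphs have treewidth at most~$1$).  Number the vertices $1,\dots,n$
along the circle.  Intervals such as $(u,v)$ and $[u,v]$ denote sets of
vertices.  To \emph{mirror} a statement means to reverse the numbering.

A \emph{chord} is any pair $uv$ of vertices with $u<v$, and its \emph{length}
is $v-u$.  An edge \emph{pierces}~$uv$ if it has one endpoint in $(u,v)$, its
\emph{inner endpoint}, and the other outside $[u,v]$.  Geometrically, this
says that the two segments cross.  Let $p(uv)$ be the number of edges
piercing~$uv$, and call $uv$ \emph{light} if $p(uv) \le k$.  All we use about
the drawing is that every edge of~$G$ is light.  An edge \emph{stabs} a
triangle of chords if it pierces at least one of its sides.

A chord $xy$ \emph{covers} a vertex~$m$ if $x<m<y$.  It is \emph{below} $uv$
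if $u \le x<y \le v$ and $xy \ne uv$.  A chord $xy$ below $uv$ is
\emph{exposed} if no edge below $uv$, except possibly $xy$ itself, joins
$[u,x]$ to $[y,v]$.

\section{Triangulations}
\label{sec:triangulations}

We first count the edges around an exposed chord.

\begin{lemma}\label{lem:count}
  Let $xy$ be an exposed chord below $uv$.
  \begin{enumerate}
  \item[(a)] If $u<x$ and $y<v$, then $p(uy)+p(xv)=p(uv)+p(xy)$.
  \item[(b)] If $x=u$ and at most half of the edges piercing $uv$ have their
    inner endpoint in $[y,v)$, then $p(yv) \le p(uy)$, and at most
    $p(uy)+p(uv)/2$ edges stab the triangle $uyv$.
  \end{enumerate}
\end{lemma}

\begin{figure}[h]
  \centering
  \begin{tikzpicture}
    \draw[gray] (-0.5,0) -- (9.5,0);
    \draw[thick,dashed] (0,0) to[bend left=40] (9,0);
    \draw[thick,dashed] (2.4,0) to[bend left=50] (6.6,0);
    \draw[blue] (1.4,0) -- (1.4,2) node[above] {$a$};
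    \draw[blue] (4.5,0) -- (4.5,2) node[above] {$b$};
    \draw[blue] (7.6,0) -- (7.6,2) node[above] {$c$};
    \draw[red] (0.8,0) to[bend left=50] node[above] {$\ell$} (3.4,0);
    \draw[red] (5.6,0) to[bend left=50] node[above] {$r$} (8.2,0);
    \fill (0,0) circle (2pt) node[below=2pt] {$u$};
    \fill (2.4,0) circle (2pt) node[below=2pt] {$x$};
    \fill (6.6,0) circle (2pt) node[below=2pt] {$y$};
    \fill (9,0) circle (2pt) node[below=2pt] {$v$};
  \end{tikzpicture}
  \caption{The five kinds of edges in the proof of \cref{lem:count}.}
  \label{fig:count}
\end{figure}

\begin{proof}
  Let $a$, $b$, and $c$ count the edges piercing $uv$ whose inner endpoint
  lies in $(u,x]$, $(x,y)$, and $[y,v)$, respectively.  Let $\ell$ and $r$
  count the edges that join $(x,y)$ to $[u,x)$ and to $(y,v]$, respectively;
  see \cref{fig:count}.  Then
  \[
    p(uv)=a+b+c \qquad\text{and}\qquad p(xy)=\ell+b+r.
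  \]

  (a) As $xy$ is exposed, no edge joins $(u,x]$ to $(y,v]$.  Hence
  $p(uy)=a+b+r$.  Symmetrically, $p(xv)=\ell+b+c$.  Adding the two equations
  gives the claim.

  (b) Here $a=\ell=0$, and the assumption says that $c \le p(uv)/2$, that is,
  $c \le b$.  As $uy$ is exposed, no edge joins $u$ to $(y,v)$, so every edge
  piercing $yv$ is counted by $c$ or~$r$.  Thus
  $p(yv) \le c+r \le b+r=p(uy)$.  Moreover, every edge stabbing $uyv$ is
  counted by $b$, $r$, or~$c$, and $b+r+c \le p(uy)+p(uv)/2$.
\end{proof}

Now we can put a triangle on any light chord.

\begin{lemma}\label{lem:split}
  For every light chord $uv$ of length at least~$2$, there is a vertex
  $w \in (u,v)$ such that $uw$ and $wv$ are light and at most $1.5k$ edges
  stab the triangle $uwv$.
\end{lemma}

\begin{proof}
  Let $m$ be a median of the inner endpoints of the edges piercing $uv$,
  counted with multiplicity, so that each of $(u,m)$ and $(m,v)$ contains at
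  most half of them.  If $p(uv)=0$, let $m$ be any vertex in $(u,v)$.

  Suppose first that no edge below $uv$ covers~$m$.  Then every edge that
  pierces $um$ or $mv$ also pierces $uv$, and we take $w=m$.

  Otherwise, let $xy$ be a longest light chord below $uv$ that covers~$m$.
  Since all edges are light, $xy$ exists and is exposed.  If $u<x$ and $y<v$,
  then $p(uy)+p(xv) \le 2k$ by \cref{lem:count}(a).  So $uy$ or $xv$ is
  light, which contradicts the choice of~$xy$.  Hence, after mirroring if
  necessary, we have $x=u$.  As $[y,v) \subseteq (m,v)$, \cref{lem:count}(b)
  applies and shows that we can take $w=y$.
\end{proof}

The chord joining $1$ and~$n$ is light, as no edge pierces it.  Starting with
this chord, we apply \cref{lem:split}, record the triangle $uwv$, and recurse
on $uw$ and $wv$ until the chords have length~$1$.  The recorded triangles
form a triangulation~$\T$ of the convex polygon $1,\dots,n$, and each of them
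is stabbed by at most $1.5k$ edges.

\section{Applications}
\label{sec:applications}

\subsection{Treewidth}
\label{sec:treewidth}

Let $T$ be the weak dual of~$\T$.  This is the tree whose nodes are the
triangles, two being adjacent if they share a side.  The triangles with a
given corner~$x$ form a path in~$T$, the \emph{fan} of~$x$.  An edge of~$G$
that is a side of a triangle stabs no triangle.  Any other edge $xy$ stabs
exactly the triangles that its segment passes through, and these form a path
in~$T$ from the fan of~$x$ to the fan of~$y$.

\begin{theorem}[Firman et al.~\cite{fgkow24}]\label{thm:main}
  For every $k \ge 0$ and every outer $k$-planar graph~$G$, we have
  $\tw(G) \le 1.5k+2$.
\end{theorem}

\begin{proof}
  Let the bag of a triangle consist of its three corners and the smaller
  endpoint of each edge that stabs it.  Every bag has at most $1.5k+3$
  vertices.  The nodes whose bags contain a vertex~$x$ are those of its fan
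  and of some paths starting in this fan, so they form a subtree of~$T$.
  Finally, consider an edge $xy$ with $x<y$.  It is a side of, or stabs, some
  triangle with corner~$y$.  The bag of that triangle contains both $x$
  and~$y$.
\end{proof}

\subsection{A Better Bound for Even \texorpdfstring{$k$}{k}}
\label{sec:even}

An edge that stabs a triangle pierces either one or two of its sides.
Following Firman et al.~\cite{fgkow24}, we call it \emph{short} or
\emph{long} for this triangle, respectively.  A short edge ends in the corner
opposite the pierced side.  If all three sides are light, then there are at
most $1.5k$ long edges.  We show that equality can be avoided.

\begin{lemma}\label{lem:split-strict}
  Let $k \ge 1$.  For every light chord $uv$ of length at least~$2$, there is
  a vertex $z \in (u,v)$ such that $uz$ and $zv$ are light and the triangle
  $uzv$ has fewer than $1.5k$ long edges.
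\end{lemma}

\begin{proof}
  Let $m$ and $w$ be as in the proof of \cref{lem:split}.  We take $z=w$
  unless the triangle $uwv$ has exactly $1.5k$ long edges.  In that case, it
  has no short edges, each side is pierced exactly $k$ times, and so any two
  sides have exactly $k/2$ piercing edges in common.  In particular, some
  edge joins $(u,w)$ to $(w,v)$.  Thus $w$ was chosen in the second case of
  that proof, and we may assume that $uw$ is a longest light chord below $uv$
  that covers~$m$.

  Let $xy$ be a longest \emph{edge} below $uv$ that covers~$w$; it is
  exposed.  No edge below $uv$ that covers~$w$ ends in $u$ or~$v$, as it
  would be short.  Hence $u<x<w<y<v$, and the chord $xv$ is exposed, too.
  The chord $uy$ covers~$m$ and is longer than $uw$, so $p(uy) \ge k+1$.  Now
  \cref{lem:count}(a) yields $p(xv) \le k-1$.

  Of the $k$ edges piercing $uv$, those with inner endpoint in $(u,x]$ also
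  pierce $uw$, so there are at most $k/2$ of them.  The mirror image of
  \cref{lem:count}(b) gives $p(ux) \le p(xv) \le k-1$.  Therefore the
  triangle $uxv$ has at most $(3k-2)/2$ long edges, and we take $z=x$.
\end{proof}

It remains to keep the short edges out of the bags of the triangles.  The
construction is in the spirit of the passage from branchwidth to treewidth by
Robertson and Seymour~\cite{rs91}.

\begin{theorem}\label{thm:even}
  For every $k \ge 1$ and every outer $k$-planar graph~$G$, we have
  $\tw(G) \le \lceil 1.5k \rceil+1$.  In particular, $\tw(G) \le 4$ for
  $k=2$.
\end{theorem}

\begin{proof}
  Build $\T$ with \cref{lem:split-strict} in place of \cref{lem:split}, and
  subdivide every edge of its weak dual twice.  If this edge corresponds to
  the common side~$\lambda$ of triangles $\Delta$ and~$\Delta'$, name the new
  nodes so that the resulting path is
  $\Delta,(\Delta,\lambda),(\Delta',\lambda),\Delta'$.  The bags are as
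  follows.
  \begin{itemize}
  \item The bag of $\Delta$ contains the corners of~$\Delta$ and the smaller
    endpoint of each edge that is long for~$\Delta$.  Its size is at most
    $\lceil 1.5k \rceil+2$.
  \item The bag of $(\Delta,\lambda)$ contains the corners of~$\Delta$ and
    the smaller endpoint of each edge that pierces~$\lambda$.  Its size is at
    most $k+3 \le \lceil 1.5k \rceil+2$.
  \end{itemize}
  The nodes that contain a vertex~$x$ as a corner form a subtree, namely the
  fan of~$x$ together with the adjacent new nodes.  An edge that is a side of
  a triangle lies in the bag of that triangle.  Any other edge $xy$ with
  $x<y$ passes through triangles $\Delta_0,\dots,\Delta_t$ with $t \ge 1$,
  where $x$ is a corner of~$\Delta_0$ and $y$ is a corner of~$\Delta_t$.  It
  is long exactly for $\Delta_1,\dots,\Delta_{t-1}$.  So it puts $x$ into
  exactly the interior nodes of the path from $\Delta_0$ to~$\Delta_t$ in the
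  subdivided tree.  This keeps the nodes containing $x$ connected.  The last
  interior node has the form $(\Delta_t,\lambda)$, so its bag also
  contains~$y$.
\end{proof}

\section{Conclusion and Open Problems}

Choosing a longest light chord over a median gives a triangulation whose weak
dual is directly a tree decomposition of width at most $1.5k+2$.
\cref{thm:even} is tight for $k=1$ and $k=2$, as $K_4$ and $K_5$ show.
Together with the lower bound of Pyzik~\cite{pyzik25}, it determines the
maximum treewidth of outer $k$-planar graphs up to an additive error of~$1$
for odd~$k$ and of~$2$ for even~$k$.  The exact value for general~$k$ remains
open.  Our argument needs every edge to be light.  Can it be adapted to outer
min-$k$-planar graphs, where only one of any two crossing edges has to be
light?

\end{document}
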